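# SINGULARITIES OF MODULI SPACES OF STABLE SHEAVES ON RATIONAL SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every singularity of a complex algebraic variety occurs, up to a smooth factor, on the main component of a moduli space of stable sheaves on a rational surface. The rank may be any prescribed integer $r\ge 2$, and for $r\ge 4$ the sheaves may be taken to be vector bundles.

## INTRODUCTION.

Li and Qin [8] studied rank-3 stable bundles on rational ruled surfaces by moving the polarization away from a suitable one. In the cases they treated, the moduli space stays smooth, irreducible and unirational as long as it is nonempty. Walter [13] proved smoothness and irreducibility in every rank on every birationally ruled surface $X$, provided that the polarization $L$ satisfies $L\cdot(K_X+f)<0$, where $f$ is a fiber. Without such a condition, Coskun and Huizenga [3] found disconnected moduli spaces on rational surfaces. The components which they describe explicitly are projective spaces and their blow-ups at points. One may still hope that the component containing Walter's prioritary sheaves has mild singularities for every polarization. We shall show that there is no restriction on its singularities at all.

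The proof analyzes the sheaves $A\oplus B$ which govern a change of polarization. When all obstructions vanish, extensions in one direction are exchanged for extensions in the other, as in [4]. We consider instead the case where $\mathrm{Ext}^1(B,A)$ is a line and $\mathrm{Ext}^2(B,A)$ is large. The deformation space of $A\oplus B$ then contains the deformation to the normal cone of the locus along which the extension of $B$ by $A$ survives. We show that this locus can be arbitrary. Finally, we make $A\oplus B$ stable by modifying it on a further blow-up.

To state the results, let $X$ be a smooth complex projective surface with a morphism to $\mathbb P^1$ whose general fiber $f$ is $\mathbb P^1$. Let $\mathfrak M_L(r;c_1,c_2)$ be the moduli scheme of torsion free sheaves which are $L$-stable in the sense of Mumford and Takemoto. A torsion free sheaf $V$ is *prioritary* if $\mathrm{Hom}(V,V(K_X+f))=0$. This condition is open and implies $\mathrm{Ext}^2(V,V)=0$. By [13], the stack of prioritary sheaves with given rank and Chern classes is smooth and irreducible. Hence at most one irreducible component of $\mathfrak M_L(r;c_1,c_2)$ contains prioritary sheaves. We give it the reduced structure, call it the *main component*, and denote it by $\mathfrak P_L(r;c_1,c_2)$. It has the expected dimension, and it is birational to every nonempty $\mathfrak M_{L_0}(r;c_1,c_2)$ with $L_0\cdot(K_X+f)<0$.

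Two analytic germs are *equivalent* if they become isomorphic after each is multiplied by a smooth germ.

**Theorem A.** *Let $r\ge2$, and let $y$ be a point of a complex algebraic variety $Y$. There exist a rational surface $X$ as above, an ample divisor $L$, and a sheaf $V\in\mathfrak P_L(r;c_1,c_2)$, for some $c_1,c_2$, such that the germ of $\mathfrak P_L(r;c_1,c_2)$ at $V$ is equivalent to $(Y,y)$. If $r\ge4$, then $V$ can be chosen locally free.*

**Theorem B.** *Let $r\ge2$. Every germ of a reduced scheme of finite type over $\mathbb C$ is equivalent to a germ of the support of the nilradical of some $\mathfrak M_L(r;c_1,c_2)$ on a rational surface. If $r\ge4$, this can be achieved at a vector bundle.*

In particular, the main component need not be normal or Cohen–Macaulay, and it can look like the cone over any projective variety. Passing to a component in Theorem A is necessary: wherever the main component is the only component, the moduli scheme has the expected dimension and is therefore a local complete intersection.

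The rank-2 case of the construction also gives an exact scheme-theoretic statement. For a line bundle $\mathcal L$ on a surface $S$, let $W_n(\mathcal L)\subset \mathrm{Hilb}^n(S)$ be the determinantal scheme of those $Q$ for which $H^0(\mathcal L)\to H^0(\mathcal L|_Q)$ is not surjective.

**Theorem C.** *Every germ of a scheme of finite type over $\mathbb C$ is equivalent to a germ of $W_n(\mathcal L)$, for some $n$ and some line bundle $\mathcal L$ with $H^1(\mathcal L)=0$ on a smooth rational surface.*

These are instances of Murphy's law in the sense of Vakil [12], whose examples include stable sheaves when the ambient variety is unrestricted. Several ingredients have precedents. Obstructed deformations of unstable bundles on $\mathbb P^2$ were studied by Strømme [10]. The encoding of equations by configurations goes back to von Staudt and Mnëv, and Jelisiejew [7] used torus actions to locate bad singularities. The idea of making a bundle stable on a blow-up appears in [1, 2]. The substitution in Lemma 3.1 is Tougeron's [11].

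The surface and the polarization depend on the singularity, and the blown-up points are in special position. On a fixed polarized surface, the moduli spaces of a given rank are normal local complete intersections for large discriminant [9]. We do not know whether Theorem A holds for vector bundles of rank 2 or 3.

We write $\mathrm{Def}(E)$ for the base of the semiuniversal deformation of $E$, and $\mathrm{ext}^i$ for $\dim\mathrm{Ext}^i$. Section 1 computes $\mathrm{Def}(A\oplus B)$ and passes to stable sheaves. Section 2 constructs the pairs $(A,B)$. Section 3 contains the proofs of the theorems.

## 1. Deformations of a direct sum.

Throughout this section, $S$ is a rational surface with a ruling as above, and $K=K_S$.

### 1.1. Local equations.

We first single out the pairs for which the equations of $\mathrm{Def}(A\oplus B)$ can be found.

**Definition 1.1.** A pair $(A,B)$ of torsion free sheaves on $S$ is *admissible* if:

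(i) on a general fiber, $A|_f\cong\mathcal O_f^{\,a}$ and $B|_f\cong\mathcal O_f(d)^b$ with $d\ge0$;

(ii) $\mathrm{ext}^1(B,A)=1$, and the nonsplit extension $0\to A\to\mathcal E\to B\to0$ is prioritary;

(iii) $\mathrm{ext}^2(B,A)\ge \mathrm{ext}^1(A,A)+\mathrm{ext}^1(B,B)+2$.

Since $(K+f)\cdot f=-2$, condition (i) gives
$$\mathrm{Hom}(A,A(K+f))=\mathrm{Hom}(B,B(K+f))=\mathrm{Hom}(B,A(K+f))=0.\tag{1.2}$$
By Serre duality, $\mathrm{Ext}^2(A\oplus B,A\oplus B)=\mathrm{Ext}^2(B,A)$.

We define a closed subgerm $Z(A,B)\subset\mathrm{Def}(A)\times\mathrm{Def}(B)$ by its points with values in local Artin schemes $T$. A $T$-point, with families $A_T$ and $B_T$, lies in $Z(A,B)$ if and only if
$$\mathrm{Ext}^1(B_T,A_T)\to\mathrm{Ext}^1(B,A)$$
is surjective. The next proposition shows that this subgerm exists.

**Proposition 1.3.** *Let $(A,B)$ be admissible, $E=A\oplus B$, and $c=\mathrm{ext}^2(B,A)$. Take linear coordinates $u$ on $\mathrm{Ext}^1(A,A)\oplus\mathrm{Ext}^1(B,B)$, $t$ on $\mathrm{Ext}^1(B,A)$, and $y=(y_1,\dots,y_h)$ on $\mathrm{Ext}^1(A,B)$. There are convergent series $\Psi_1,\dots,\Psi_c$ in $u$ and $w=(w_1,\dots,w_h)$, vanishing at the origin and having independent differentials there, such that*
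$$\mathrm{Def}(E)=\{t\,\Psi_j(u,ty)=0,\ 1\le j\le c\},\qquad Z(A,B)=\{\Psi_j(u,0)=0,\ 1\le j\le c\}.$$
*All points of $\mathrm{Def}(E)$ with $t\ne0$ represent prioritary sheaves.*

*Proof.* For $n\gg0$, let $R$ be the open subscheme of the Quot scheme of $H^0(E(n))\otimes\mathcal O_S(-n)$ consisting of quotients whose $n$-th twist has no higher cohomology and has $H^0(E(n))$ as its space of sections. The group $G=\mathrm{GL}(H^0(E(n)))$ acts on $R$. Scaling the summand $A$ gives a one-parameter subgroup $\lambda$ fixing $[E]$.

Embed $R$ equivariantly in a projective space. Let $N$ be its intersection with a $\lambda$-invariant linear subspace through $[E]$ complementary to the tangent space of the orbit. Then $G\times N\to R$ is smooth at $(1,[E])$, of relative dimension $\dim\mathrm{Aut}(E)$, and $T_{[E]}N=\mathrm{Ext}^1(E,E)$. Thus the germ of $N$ is $\mathrm{Def}(E)$, and the family on $N$ is versal at all nearby points.

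Eigenfunctions of $\lambda$ embed this germ in $\mathrm{Ext}^1(E,E)$, with ideal $J\subset\mathfrak m^2$. After inverting $\lambda$ if necessary, $u,t,y$ have weights $0,1,-1$. The obstruction class gives an equivariant injection
$$(J/\mathfrak mJ)^*\hookrightarrow\mathrm{Ext}^2(E,E)=\mathrm{Ext}^2(B,A).$$
Averaging over the unit circle, we see that $J$ is generated by convergent series of weight one. Such a series has the form $t\Psi(u,ty)$. Let $\mathfrak a\subset\mathbb C\{u,w\}$ be the ideal generated by the series $\Psi$ which occur.

The $t$-axis lies in $N$. A point $(0,t_0,0)$ with $t_0\neq 0$ flows to $[E]$ under $\lambda$. By the description of limits in a Quot scheme [6, Lemma 4.4.3], its sheaf is an extension of one summand of $E$ by the other, and its orbit scales the extension class. This class is the Kodaira–Spencer class of the orbit closure, so it is a nonzero element of $\mathrm{Ext}^1(B,A)$. Hence the sheaf is $\mathcal E$.

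Since $\mathcal E$ is prioritary, $N$ is smooth at $(0,t_0,0)$, of dimension
$$\dim\mathrm{Aut}(E)-\chi(E,E)=\mathrm{ext}^1(E,E)-c.$$
Near that point, $u$, $t$ and $w=ty$ are coordinates, and $N$ is the product of $V(\mathfrak a)$ with a disc. So $\mathfrak a$ is generated by $c$ series with independent differentials. This proves the first formula. A point $(u,t,y)$ near the origin with $t\ne0$ is in the $\lambda$-orbit of $(u,t_0,ty/t_0)$, so it is prioritary by openness.

The smooth subgerm $N^0=\{t=y=0\}$ is fixed by $\lambda$. The family on it therefore splits into deformations of $A$ and $B$, and the Kodaira–Spencer map identifies $N^0$ with $\mathrm{Def}(A)\times\mathrm{Def}(B)$. Let $\gamma$ be a $T$-point of $N^0$, and let $\epsilon^2=0$. If $\Psi(\gamma,0)=0$, then $(\gamma,\epsilon,0)$ is a $T[\epsilon]$-point of $N$. It gives a first order deformation of $A_T\oplus B_T$ whose component in $\mathrm{Ext}^1(B_T,A_T)$ restricts to a generator of $\mathrm{Ext}^1(B,A)$.

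Conversely, such an extension class gives a deformation of $A_T\oplus B_T$ over $T[\epsilon]$. By versality it comes from a point $(\gamma+\epsilon u',\epsilon t',\epsilon y')$ of $N$, where $t'$ is a unit. The equations of $N$ read $\epsilon t'\Psi(\gamma,0)=0$, so $\Psi(\gamma,0)=0$. $\square$

### 1.2. The closure of the prioritary locus.

Let a germ $Z$ be cut out by functions $w_1,\dots,w_h$ on a smooth germ $U$. Let $\mathcal D_Z$ be the germ at the origin of the closure of
$$\{(q,t,y)\in U\times\mathbb C\times\mathbb C^h:\ t\ne0,\ w(q)=ty\}.$$
This is the deformation to the normal cone of $Z$ [5, Chapter 5]. Adding a redundant generator does not change it. Replacing $U$ by $U\times\mathbb C$, and $Z$ by $Z\times\mathbb C$ or $Z\times0$, multiplies it by $\mathbb C$. Every embedding of $Z$ arises from a minimal one by repeating the last operation. Hence the equivalence class of $\mathcal D_Z$ depends only on that of $Z$.

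**Proposition 1.4.** *Let $(A,B)$ be admissible, and put $Z=Z(A,B)$.*

(i) *The closure of the prioritary locus in $\mathrm{Def}(A\oplus B)$ is equivalent to $\mathcal D_Z$.*

(ii) *If $Z$ is singular, the support of the nilradical of $\mathrm{Def}(A\oplus B)$ is $Z_{\rm red}\times\mathbb C^h$.*

*Proof.* We keep the notation of Proposition 1.3.

(i) At a prioritary point, $N$ has codimension $c\ge2$ in $\mathrm{Ext}^1(E,E)$. Since $N$ contains the hyperplane $t=0$, the prioritary locus is exactly $N\cap\{t\ne0\}$. Now $U=\{\Psi=0\}$ is smooth, and $w$ cuts out $Z$ on it. Forgetting $w$ identifies the resulting $\mathcal D_Z$ with the closure of $N\cap\{t\neq0\}$.

(ii) Put $W=\{t=0,\ u\in Z_{\rm red}\}$. Outside $W$, the space $N$ is smooth. By Definition 1.1 (iii),
$$\dim\mathcal D_Z=\dim N^0+h+1-c<h,$$
so no branch of $W$ lies in $\mathcal D_Z$. At a general point of any branch, $N$ is therefore supported on $t=0$, and $t$ is nilpotent. But $t$ is not zero in the local ring, because all $\Psi_j(u,ty)$ vanish at that point. $\square$

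### 1.3. Passing to stable sheaves.

The following result allows us to ignore stability from now on.

**Proposition 1.5.** *Let $E$ be a torsion free sheaf of rank $r\ge2$ on $S$. There exist a blow-up $\rho:X\to S$, an ample divisor $L$, and an $L$-stable sheaf $V$ of rank $r$ such that $\mathrm{Def}(V)$ is the product of $\mathrm{Def}(E)$ with a smooth germ. The prioritary loci correspond, and $V$ is locally free if $E$ is.*

*Proof.* Blow up distinct points $p_1,\dots,p_n$ at which $E$ is locally free, with exceptional curves $\Gamma_i$. For surjections $\lambda_i:E|_{p_i}\to\mathbb C$, put
$$V=\ker\Big(\rho^*E\to\bigoplus\mathcal O_{\Gamma_i}\Big).$$
The bundle $V|_{\Gamma_i}=\mathcal O(1)\oplus\mathcal O^{r-1}$ is rigid. So every deformation $V_T$ has canonical trivial quotients of rank $r-1$ along the $\Gamma_i\times T$. The kernel of the map to these quotients, twisted by $\sum\Gamma_i$, is trivial along each $\Gamma_i\times T$. It descends to a deformation $E_T$ of $E$, and $V_T\subset\rho^*E_T$ recovers the quotients $\lambda_i$. Thus deforming $V$ is the same as deforming $E$ together with these quotients. This gives the assertion on $\mathrm{Def}(V)$.

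For $E$ and its deformations, Hartogs' theorem and the inclusion $\rho^*E(-\sum\Gamma_i)\subset V$ give
$$\mathrm{Hom}(V,V(K_X+f))=\mathrm{Hom}(E,E(K+f)).$$
So the prioritary loci correspond.

It remains to choose the data. Let $H$ be very ample, let $C\in|mH|$ be a smooth curve along which $E$ is locally free, and put $G=E|_C$. Let $\beta$ be the maximum of $\deg G'-\mathrm{rk}(G')\mu(G)$ over nonzero proper subbundles $G'$. A fixed twist of each $\bigwedge^jE^*$ is globally generated, so $\beta$ is bounded above by a constant times $m$. We may therefore fix $C$ and a positive rational number $\Lambda$ with $r\beta<\Lambda<C^2$.

The subbundles with $\deg G'-\mathrm{rk}(G')\mu(G)\ge-\Lambda$ form a bounded family, say of dimension at most $\delta$, where $\delta\geq 0$. Take $n$ so large that $\varepsilon=\Lambda/n$ satisfies $\varepsilon\le1/2$ and $\beta+\varepsilon\delta<\Lambda/r$. Choose the $p_i$ on $C$ and the $\lambda_i$ general. By a dimension count, no member of the bounded family is annihilated by more than $\delta$ of the $\lambda_i$. Let $n(G')$ be the number of $\lambda_i$ which do not annihilate $G'$. Then every nonzero proper subbundle satisfies
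$$\deg G'-\varepsilon\, n(G')<\mathrm{rk}(G')\,\big(\mu(G)-\Lambda/r\big).\tag{1.6}$$
Inside the bounded family this follows from $n(G')\ge n-\delta$, and outside it from $n(G')\ge0$.

Let $\widetilde C$ be the strict transform of $C$, and put
$$L=\rho^*C-\varepsilon\sum\Gamma_i=(1-\varepsilon)\rho^*C+\varepsilon\widetilde C.$$
The numbers $L\cdot\widetilde C=C^2-\Lambda$, $L\cdot\Gamma_i$ and $L^2$ are positive, and the second expression is positive on every other curve. So $L$ is an ample $\mathbb Q$-divisor. We have $\mu_L(V)=\mu(G)-\Lambda/r$.

Let $V'\subset V$ be saturated of rank $j$ with $0<j<r$, and let $E'\subset E$ be the saturated subsheaf with the same generic fiber. Write $c_1(V')=\rho^*c_1(E')-\sum a_i\Gamma_i$. The map $\det E'\to\bigwedge^jE^{**}$ has isolated zeros; let $\nu_i$ be its multiplicity at $p_i$. Then $a_i\ge-\nu_i$, and the subbundle $G'\subset G$ generated by $E'$ has
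$$\deg G'\ge c_1(E')\cdot C+\sum\nu_i.$$
If $\nu_i\ge1$, then $\nu_i+\varepsilon a_i\ge\varepsilon$. If $\nu_i=0$, then $a_i\ge0$, and $a_i\ge1$ unless $\lambda_i$ annihilates $G'$. Hence
$$c_1(V')\cdot L\le\deg G'-\sum(\nu_i+\varepsilon a_i)\le\deg G'-\varepsilon\,n(G').$$
By (1.6), $V$ is $L$-stable. Finally, replace $L$ by an integral multiple. $\square$

## 2. Admissible pairs with prescribed extension locus.

Here we show that $Z(A,B)$ can be arbitrary. Subsections 2.1 and 2.2 turn certain systems of equations into admissible pairs. Subsections 2.3 and 2.4 supply the systems.

### 2.1. The set-up.

Fix $a,b\ge1$. Put $M=\mathrm{Hom}(\mathbb C^b,\mathbb C^a)$, and identify $M^*$ with $\mathrm{Hom}(\mathbb C^a,\mathbb C^b)$ by the trace. Consider finitely many indices $i$, each called *fixed* or *movable*. Movable indices are allowed only when $b=1$. The unknowns are rank-one matrices $\mu_i\in M$ and, for movable $i$, numbers $z_i$. For fixed $i$ we put $z_i=0$.

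**Definition 2.1.** A *system* consists of equations
$$\sum_i\frac{c_{si}\,\mu_i}{1-sz_i}=0\qquad(s=1,\dots,k),\tag{2.2}$$
with $c_{si}\in\mathbb C$, and a solution $(z,\mu)=(0,\mu^0)$ such that:

(a) the $\mu_i^0$ with $i$ fixed span $M$;

(b) if $v_i\in M$ satisfy $\sum_i c_{si}v_i=0$ for all $s$, and $v_i\in\mathbb C\mu_i^0$ for fixed $i$, then $(v_i)$ is a multiple of $\mu^0$.

We write $\mathcal Z$ for the germ at $(0,\mu^0)$ of the scheme of solutions.

Given a system with $k_0$ equations, we first enlarge it. Give every fixed index $i$ a fixed *twin* $i'$ with $\mu^0_{i'}=\mu^0_i$, and put $\kappa_i=\mu_{i'}-\mu_i$. Number all the indices $1,\dots,m$. Add a general linear combination of the $\kappa_i$ to each old equation. Then append equations numbered $k_0+1,\dots,k$, each a general linear combination of the $\kappa_i$. Here $k\ge k_0+m$ may be as large as we like. These changes preserve $\mathcal Z$, (a) and (b). Now $c_{si}\ne0$ for all $s$ and all fixed $i$.

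Put $e=3m$. Let $h_s(x)$ be a general polynomial of degree $e$ with $h_s(i)=c_{si}$ for $1\le i\le m$. Its roots are simple, and the derivatives $h_s'(i)$ are general. On $\mathbb P^1\times\mathbb P^1$, with affine coordinates $(x,z)$, put
$$P=\{(x,1/s):\ 1\le s\le k,\ h_s(x)=0\}.$$
Let $S_0$ be the blow-up at $P$, with exceptional curves $\Gamma_p$ and ruling given by $x$. Let $D$ be the pullback of a divisor of bidegree $(e,k-1)$, minus $\sum\Gamma_p$. A polynomial of this bidegree is determined by its restrictions to the $k$ lines $z=1/s$, and these restrictions are arbitrary. Hence $H^1(D)=H^2(D)=0$, and $H^0(D)$ has the basis
$$F_s=h_s(x)\prod_{s'\ne s}(1-s'z),\qquad 1\le s\le k.$$
In the same way, $H^0(D+f)$ has the basis $F_s,\ xF_s$.

Put $q_i=(i,0)$. Let $\pi:S\to S_0$ be the blow-up at the $q_i$ with $i$ fixed, with exceptional curves $\Gamma_i$. Let $Q\subset S$ consist of the $q_i$ with $i$ movable. For fixed $i$, write $\mu_i^0=\lambda_i'\otimes\lambda_i$ with $\lambda_i'\in\mathbb C^a$ and $\lambda_i\in(\mathbb C^b)^*$. Define a vector bundle $A$ and a torsion free sheaf $B$ by
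$$A^*=\ker\Big((\mathbb C^a)^*\otimes\mathcal O_S\xrightarrow{(\lambda'_i)}\bigoplus\mathcal O_{\Gamma_i}\Big),$$
$$B=\ker\Big(\mathbb C^b\otimes\mathcal O_S\xrightarrow{(\lambda_i)}\bigoplus\mathcal O_{\Gamma_i}\Big)\otimes I_Q\Big(\pi^*D+\sum\Gamma_i-K_S\Big),$$
where the sums run over the fixed indices. If there are no movable indices, $B$ is locally free.

### 2.2. The pair attached to a system.

**Proposition 2.3.** *For large $k$, the pair $(A,B)$ is admissible, and $Z(A,B)$ is equivalent to $\mathcal Z$.*

On a general fiber, $A$ is trivial and $B$ is $\mathcal O(k+1)^b$. The remaining assertions are the content of the next two lemmas.

**Lemma 2.4.** *We have $\mathrm{ext}^1(B,A)=1$, and $Z(A,B)$ is equivalent to $\mathcal Z$. Definition 1.1 (iii) holds for large $k$.*

*Proof.* Let $\mathcal T$ be the smooth germ obtained by varying the lines $[\lambda_i'],[\lambda_i]$ for fixed $i$ and the points $q_i=(x_i,z_i)$ for movable $i$. We claim that $\mathcal T\to\mathrm{Def}(A)\times\mathrm{Def}(B)$ is smooth. We have $\mathrm{Ext}^1(A^*,\mathcal O_S)=0$, because $H^1(\mathcal O_S)=0$ and $\mathrm{Ext}^2(\mathcal O_{\Gamma_i},\mathcal O_S)=0$. So the Kodaira–Spencer map
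$$\bigoplus\mathrm{Hom}(A^*,\mathcal O_{\Gamma_i})\to\mathrm{Ext}^1(A^*,A^*)$$
is onto, and its source is the tangent space of the parameters $[\lambda_i']$. The same argument applies to $B$ if $b>1$. If $b=1$, then $B$ is a twist of $I_Q$, and its deformations are those of $Q$. This proves the claim.

Put $\mathcal G=A^*\otimes B(K_S)$. Near $\Gamma_i$, this sheaf is a sum of one copy of $\mathcal O(-\Gamma_i)$ and copies of $\mathcal O$ and $\mathcal O(\Gamma_i)$. Hence $R^1\pi_*\mathcal G=0$, and there is an exact sequence
$$0\to\pi_*\mathcal G\to M^*\otimes\mathcal O_{S_0}(D)\to\bigoplus_i M_i^*\otimes\mathcal O_{q_i}\to0.\tag{2.5}$$
Here $M_i=\mathbb C\,\lambda_i'\otimes\lambda_i$ for fixed $i$, and $M_i=M$ for movable $i$. This also holds in families over $\mathcal T$. By Serre duality, $R\mathrm{Hom}(B,A)$ is computed, compatibly with base change, by the complex
$$\bigoplus_iM_i\to M^k,\qquad (v_i)\mapsto\Big(\sum_iF_s(q_i)v_i\Big)_s,\tag{2.6}$$
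placed in degrees 1 and 2.

At the base point $F_s(q_i)=c_{si}$. By (b), the kernel is spanned by $\mu^0$. The cokernel has dimension $kab-\sum\dim M_i+1$, whereas $\dim\mathcal T$ does not depend on $k$. This gives the first and last assertions.

The preimage of $Z(A,B)$ in $\mathcal T$ is the locus over which $\mu^0$ lifts to a kernel vector of (2.6). Such a lift is unique up to a unit. So $Z(A,B)$ is equivalent to the germ of pairs consisting of a point of $\mathcal T$ and a kernel vector. For fixed $i$, the rank-one matrix $v_i$ determines $[\lambda_i']$ and $[\lambda_i]$. Putting $\mu_i=v_i\prod_s(1-sz_i)$, we identify this germ with the germ of rank-one solutions of
$$\sum_i\frac{h_s(x_i)\,\mu_i}{1-sz_i}=0\qquad(s=1,\dots,k).$$
The equations with $s>k_0$ are linear in the $\kappa_i$ and in the $(x_i-i)\mu_i$ with $i$ movable. At the base point their coefficient matrix is general and has at least as many rows as columns. They are therefore equivalent to $\kappa_i=0$ and $x_i=i$. What remains is (2.2). $\square$

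**Lemma 2.7.** *The nonsplit extension $\mathcal E$ of $B$ by $A$ is prioritary.*

*Proof.* Let $\varphi:\mathcal E\to\mathcal E(K_S+f)$, and let $F:A\to B(K_S+f)$ be the induced map. By (1.2), it suffices to show that $F=0$. By (2.5), we may write $F=\sum_s\gamma_s(x)F_s$, where each $\gamma_s$ is an $M^*$-valued polynomial of degree at most one.

Let $p=(x_p,1/s)\in P$. On $\Gamma_p$ we have an extension
$$0\to\mathcal O^a\to\mathcal E|_{\Gamma_p}\to\mathcal O(2)^b\to0$$
with class $v_p\in M\otimes H^1(\mathcal O(-2))\cong M$. If $v_p$ has rank $j$, this extension is the direct sum of a split extension and $j$ copies of $0\to\mathcal O\to\mathcal O(1)^2\to\mathcal O(2)\to0$. Since $(K_S+f)\cdot\Gamma_p=-1$, the component of $\varphi$ from $\mathcal O(1)^{2j}$ to its twist vanishes. This says that $v_p\,(F|_{\Gamma_p})\,v_p=0$. Now $F|_{\Gamma_p}$ is the differential of the polynomial $F$ at $p$, and $\partial F/\partial x$ at $p$ is a nonzero multiple of $\gamma_s(x_p)$. Thus
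$$v_p\,\gamma_s(x_p)\,v_p=0.\tag{2.8}$$

Next we compute $v_p$. Restriction of extension classes to $\Gamma_p$ is Serre dual to the coboundary
$$M^*\cong H^0(\mathcal G(\Gamma_p)|_{\Gamma_p})\to H^1(\mathcal G).$$
The polynomial $F_p=F_s/(x-x_p)$ is a section of $\mathcal O(D+\Gamma_p)$ with no zero on $\Gamma_p$. For $\gamma\in M^*$, the coboundary of $\gamma F_p|_{\Gamma_p}$ is, up to sign, the class of the image of $\gamma F_p$ in the last term of (2.5). Pairing with the extension class $\mu^0$ shows that $v_p$ is a nonzero multiple of $\sum_iF_p(q_i)\mu_i^0$. If $x_p\notin\{1,\dots,m\}$, this sum is $R_s(x_p)$, where
$$R_s(x)=\sum_{i=1}^m\frac{c_{si}\,\mu^0_i}{i-x}.$$

By (2.8), the rational matrix $R_s\gamma_sR_s$ vanishes at no fewer than $e-m=2m$ points. After multiplication by $\prod(i-x)^2$, its entries are polynomials of degree at most $2m-1$. So it vanishes identically. For fixed $i$ we have $c_{si}\neq0$, and the coefficient of the double pole at $x=i$ gives $\mu_i^0\gamma_s(i)\mu_i^0=0$. As $\mu_i^0$ has rank one, this means $\mathrm{tr}(\gamma_s(i)\mu_i^0)=0$. The polynomial $\mathrm{tr}(\gamma_s(x)\mu_i^0)$ has degree at most one and vanishes at $i$ and at its twin, so it is zero. By (a), $\gamma_s=0$. $\square$

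### 2.3. Systems with $b=1$.

Every germ $Z$ of a scheme of finite type over $\mathbb C$ is isomorphic to the germ at the origin of
$$\{\xi\in\mathbb C^l:\ \beta_j(\xi)=\alpha_j(\xi)^2,\ 1\le j\le n\},\tag{2.9}$$
where the $\alpha_j,\beta_j$ are linear forms which together span $(\mathbb C^l)^*$. Indeed, introducing variables for monomials leaves only linear equations, for which $\alpha_j=0$, and equations $\xi''=\xi\xi'$. Each of the latter may be replaced by $\xi_\pm=(\xi\pm\xi')^2$ and $\xi_+-\xi_-=4\xi''$. To obtain the spanning property, adjoin a new variable equal to the square of each old one.

**Lemma 2.10.** *For $b=1$ and any $a\ge1$, there is a system with $\mathcal Z$ equivalent to (2.9).*

*Proof.* Here $M=\mathbb C^a$, with basis $e_1,\dots,e_a$. Take unknowns $\mu_0,\dots,\mu_l,\omega_1,\dots,\omega_a$ with fixed indices, and unknowns $\nu_1,\dots,\nu_n$ with movable indices. At the base point put $\omega_i=e_i$, and let all the other unknowns equal $e_1+\dots+e_a$. Write $\Xi=(\mu_1-\mu_0,\dots,\mu_l-\mu_0)$. The equations numbered $3j-2$, $3j-1$ and $3j$ are
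$$\frac{\nu_j}{1-(3j-2)z_j}=\mu_0+\alpha_j(\Xi),\qquad
\frac{\nu_j}{1-(3j-1)z_j}=\mu_0-\beta_j(\Xi),\qquad
\frac{\nu_j}{1-3jz_j}=\mu_0-\alpha_j(\Xi).$$
The last equation is $\omega_1+\dots+\omega_a=\mu_0$.

For $z=0$, the first $3n$ equations force $\Xi=0$ and $\nu_j=\mu_0$. Together with the last equation this gives (b), and (a) is clear. It also shows that the scalar coefficient matrix of $(\Xi,\nu)$ has a left inverse near $z=0$. So on the solution scheme we have $\Xi=\xi\mu_0$ and $\nu_j=u_j\mu_0$, for unique $\xi\in\mathbb C^l$ and scalars $u_j$.

The outer equations of the $j$-th triple determine $u_j$ and $z_j$ as functions of $\xi$. The three denominators are in arithmetic progression, so the middle equation becomes
$$\frac2{1-\beta_j(\xi)}=\frac1{1+\alpha_j(\xi)}+\frac1{1-\alpha_j(\xi)}.$$
This is $\beta_j(\xi)=\alpha_j(\xi)^2$. The $\omega_i$ remain free. $\square$

### 2.4. Systems without movable indices.

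**Lemma 2.11.** *For $a=2$ and any $b\ge2$, there is a system without movable indices with $\mathcal Z$ equivalent to (2.9).*

*Proof.* Let $U$ be the space of $2\times b$ matrices whose entries are affine-linear functions of $\xi$. Let $\Sigma\subset U$ consist of those $G$ with $G(0)\ne0$ whose $2\times2$ minors vanish identically. It spans $U$. Let $\mu^0:U\to M$ be evaluation at $\xi=0$. Let $\mathcal Y$ be the germ at $\mu^0$ of the scheme of linear maps $\mu:U\to M$ such that the $2\times2$ minors of $\mu(G)$ vanish for all $G\in\Sigma$. It contains the smooth germ
$$\mathcal Y'=\{G\mapsto g\,G(\xi)\,g':\ g\in\mathrm{GL}_2,\ g'\in\mathrm{GL}_b,\ \xi\in\mathbb C^l\},$$
which is the product of $(\mathbb C^l,0)$ with the germ of $(\mathrm{GL}_2\times\mathrm{GL}_b)/\mathbb C^*$.

We claim that $\mathcal Y=\mathcal Y'$. It is enough to compare tangent spaces. A tangent vector to $\mathcal Y$ is a linear map $\nu:U\to M$ such that, for each $G\in\Sigma$, the matrix $\nu(G)$ is tangent at $G(0)$ to the cone of rank-one matrices. On constant matrices, $\nu$ is an infinitesimal automorphism of this cone, so it comes from $\mathfrak{gl}_2\oplus\mathfrak{gl}_b$.

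For a rank-one matrix $p\otimes q$ and all nonzero $p',q'$, the matrices
$$p\otimes q'+\xi_j\,p\otimes q\qquad\text{and}\qquad p'\otimes q+\xi_j\,p\otimes q\tag{2.12}$$
lie in $\Sigma$. So $\nu(\xi_j\,p\otimes q)$ is tangent to the cone at every $p\otimes q'$ and every $p'\otimes q$. These tangent spaces intersect in $\mathbb C\,p\otimes q$. A linear map having every rank-one matrix as an eigenvector is a scalar. Hence $C\mapsto\nu(\xi_jC)$ is a scalar on $M$ for each $j$, and $\nu$ is tangent to $\mathcal Y'$. This proves the claim.

Suppose next that a linear map $\nu$ satisfies $\nu(G)\in\mathbb C\,G(0)$ for all $G\in\Sigma$. Then $\nu$ is a scalar on constant matrices, and (2.12) shows that it vanishes on each $\xi_jM$. So $\nu$ is a multiple of $\mu^0$.

By noetherianity, some finite subset of $\Sigma$ spans $U$, defines $\mathcal Y$, and suffices for the preceding conclusion. Add to it the matrices
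$$\begin{pmatrix}1&\alpha_j(\xi)\\ \alpha_j(\xi)&\beta_j(\xi)\end{pmatrix},$$
completed by zero columns, and call the resulting list $(G_i)$. Let the $(c_{si})_i$ be a basis of the linear relations among the $G_i$. Solutions of (2.2) are then the tuples $\mu_i=\mu(G_i)$ of rank-one matrices with $\mu$ linear. Conditions (a) and (b) hold by construction. On $\mathcal Y'$, the added matrices impose exactly the equations (2.9). $\square$

## 3. Singularities of the moduli spaces.

By Proposition 2.3 and Lemmas 2.10 and 2.11, every germ of a scheme of finite type is equivalent to $Z(A,B)$ for an admissible pair of any given total rank $r\ge2$. For $r\ge4$, both sheaves can be taken locally free. We now combine this with section 1.

### 3.1. The main component.

It remains to find a given singularity on a deformation to a normal cone.

**Lemma 3.1.** *Let $y$ be a singular point of a variety $Y$. There is a germ $Z$ of a scheme of finite type such that $\mathcal D_Z$ is equivalent to $(Y,y)$ at points arbitrarily close to its origin.*

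*Proof.* We may assume that $Y$ is affine. Choose a Noether normalization $\mathbb C[x_1,\dots,x_d]\subset\mathcal O(Y)$ and an element $z\in\mathcal O(Y)$ generating the extension of function fields, with $x$ and $z$ vanishing at $y$. Let $g(x,z)$ be the minimal polynomial of $z$, and put $\delta=\partial g/\partial z$. Every element of $\mathbb C(Y)$ integral over $\mathbb C[x]$ lies in $\delta^{-1}\mathbb C[x,z]/(g)$. So $\mathcal O(Y)$ is generated by $x$, $z$ and finitely many fractions $a_j(x,z)/\delta$, which we may assume vanish at $y$. Since $y$ is singular, $\delta(0)=0$. Thus $(Y,y)$ is the germ at the origin of the closure of
$$\{(x,z,\eta_j):\ \delta\ne0,\ g=0,\ \eta_j=a_j/\delta\}.$$

From now on, regard $x$ and $z$ as independent variables. Introduce a variable $w$, and put $\tilde z=z+\delta^2w$. Taylor's formula gives polynomials $g_2,\delta_1,b_j$ with
$$g(x,\tilde z)=g+\delta^3(w+\delta w^2g_2),\qquad \delta(x,\tilde z)=\delta(1+\delta w\delta_1),\qquad a_j(x,\tilde z)=a_j+\delta^2wb_j.$$
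The map
$$(x,z,\eta_j,w)\longmapsto\Big(x,\ \tilde z,\ \frac{\eta_j+\delta wb_j}{1+\delta w\delta_1},\ w\Big)$$
is a local automorphism at the origin, and it preserves the locus $\delta\ne0$. Moreover, $\eta=-(w+\delta w^2g_2)$ can replace $w$ as a coordinate. The preimage of $Y\times\mathbb C$ is the closure of $\{\delta\ne0,\ \eta=g/\delta^3,\ \eta_j=a_j/\delta\}$. Therefore $(Y,y)\times(\mathbb C,0)$ is isomorphic to the germ at the origin $o$ of
$$Y'=\mathrm{Spec}\ \mathbb C[x,z,\ g/\delta^3,\ a_j/\delta].$$

Let $Z\subset(\mathbb C^{d+1},0)$ be defined by $\delta^3$, $g$ and the $\delta^2a_j$. Then $\mathcal D_Z$ is the germ at the origin of
$$\mathrm{Spec}\ \mathbb C[x,z,t,\ \delta^3/t,\ g/t,\ \delta^2a_j/t].$$
The open subset where $y_0=\delta^3/t$ is nonzero is $Y'\times\mathbb C^*$. Its points $(o,y_0)$ tend to the origin as $y_0\to0$. $\square$

*Proof of Theorem A.* Every variety has smooth points, so it is enough to treat a singular point $y$. Take $Z$ as in Lemma 3.1 and an admissible pair $(A,B)$ of total rank $r$ with $Z(A,B)$ equivalent to $Z$. Apply Proposition 1.5 to $A\oplus B$ to obtain $X$, $L$ and an $L$-stable sheaf $V_0$.

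The germ of $\mathfrak M_L(r;c_1,c_2)$ at $V_0$ is $\mathrm{Def}(V_0)$. The main component is the closure of the prioritary locus, so by Proposition 1.4 (i) its germ at $V_0$ is equivalent to $\mathcal D_Z$. By Lemma 3.1, it is equivalent to $(Y,y)$ at points $V$ arbitrarily close to $V_0$. If $r\ge4$, we choose $A$ and $B$ locally free. Then $V_0$ and all nearby $V$ are locally free. $\square$

### 3.2. The nonreduced locus.

*Proof of Theorem B.* Again we may assume that the given reduced germ $Z$ is singular. Choose an admissible pair of total rank $r$ with $Z(A,B)$ equivalent to $Z$, locally free if $r\ge4$. The theorem follows from Proposition 1.4 (ii) and Proposition 1.5. $\square$

### 3.3. Brill–Noether loci in Hilbert schemes.

*Proof of Theorem C.* Apply the construction of subsection 2.1 to the system of Lemma 2.10 with $a=b=1$. Put $\mathcal L=\mathcal O_S(\pi^*D-\sum\Gamma_i)$, where $i$ runs over the fixed indices. Then $A^*\otimes B(K_S)=I_Q\otimes\mathcal L$. The kernel of (2.6) is spanned by $\mu^0$, whose movable entries are nonzero. So the fixed points impose independent conditions on $H^0(D)$, and $H^1(\mathcal L)=0$.

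The germ $\mathrm{Def}(A)\times\mathrm{Def}(B)$ is that of $\mathrm{Hilb}^n(S)$ at $Q$. Over it, $R\mathrm{Hom}(B,A)$ is computed by the transpose of the evaluation map $H^0(\mathcal L)\to H^0(\mathcal L|_Q)$, whose cokernel at $Q$ is one-dimensional. The locus where the kernel vector of the transpose lifts is therefore defined by the maximal minors. Hence $Z(A,B)$ is the germ of $W_n(\mathcal L)$ at $Q$, and it is equivalent to the given germ by Proposition 2.3 and Lemma 2.10. $\square$
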